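\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill\rule{2.5mm}{2.5mm}\medskip}

\begin{document}

\title{\bf Symmetry Breaking and Random Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parallel copies of the Greek cross are deposited on the plane without overlap, and each desorbs at unit rate. We prove that at high deposition rates every ergodic equilibrium state is chiral: either nearly all crosses have right-handed surroundings or nearly all have left-handed ones. Thus the continuum hard core gas formed by the translates of a single shape can have a phase transition. The Gaussian field limit which describes random packing with finite input fails in equilibrium.
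\end{abstract}

\section{Introduction}

Reversible adsorption is the following model of random packing. Fix a solid $S\subset\R^d$ and a rate $z>0$. Translates $x+S$ arrive according to a space-time Poisson process of intensity $z$. A particle sticks if it overlaps none of those present, and is lost otherwise. Each adsorbed particle leaves after an independent exponential time of mean one. Without the last rule this is random sequential adsorption. Both models are surveyed by Evans \cite{E} and Talbot et al.\ \cite{T}.

A basic question is whether packings produced in this way can order. After a finite deposition time $\tau$ they cannot, because correlations cluster exponentially. Baryshnikov and Yukich drew the following conclusion from this.

\begin{theo}\label{old}
(Gaussian fields for finite input \cite{BY}) Let $\nu_\tau$ count the centers of the balls adsorbed in $\R^d$ at time $\tau<\infty$, with or without desorption. As $\lambda\to\infty$, the finite dimensional distributions of
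$\lambda^{-d/2}(\nu_\tau(\lambda B)-\E\nu_\tau(\lambda B))$
converge to those of a centered Gaussian field whose covariance is a multiple of ${\rm vol}(B\cap B')$.
\end{theo}

They note that the same holds for other shapes, and when only particles of a given type are counted. Schreiber, Penrose and Yukich \cite{SPY} obtained a Gaussian limit for convex solids with $\tau=\infty$ and no desorption.

This leaves infinite input with desorption. On a bounded substrate the packing then converges in law to the {\em hard core gas}, a Poisson process of intensity $z$ conditioned to have no overlaps. Simulations going back to Alder and Wainwright \cite{AW} indicate that such gases order when $z$ is large. To our knowledge, however, coexistence of phases has not been proved for the translates of any single solid in Euclidean space. Section 2 describes the closest results. Our purpose is to give such a proof.

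From now on $d=2$ and $S$ is the Greek cross of area $5$,
$$
S:=\big([-\tfrac32,\tfrac32]\times[-\tfrac12,\tfrac12]\big)\cup
\big([-\tfrac12,\tfrac12]\times[-\tfrac32,\tfrac32]\big).
$$
A {\em packing} is a set $X\subset\R^2$ of centers such that the crosses $x+S$, $x\in X$, have disjoint interiors. A law on packings is a {\em Gibbs measure} of activity $z$ if, for every bounded Borel set $R$, the conditional law of $X\cap R$ given $X\setminus R$ is that of a Poisson process of intensity $z$ on $R$, conditioned on the union being a packing. Translation invariant Gibbs measures exist for every $z$, and their ergodic components are again Gibbs measures \cite{De,Pr}. For small $z$ the Gibbs measure is unique \cite{De}.

The model is invariant under the {\em mirror} $(s,t)\mapsto(-s,t)$. The cross tiles the plane along the lattice
$$
\LL:=\Z a+\Z b,\qquad a:=(2,1),\quad b:=(-1,2),
$$
and along its mirror image $\LL'$. Call $x\in X$ {\em right-handed} if $X$ has a point within distance $1/10$ of each of $x\pm a$ and $x\pm b$. Call it {\em left-handed} if the mirror condition holds. The two conditions are incompatible. Put $\xi(x):=1,-1$ or $0$ according as $x$ is right-handed, left-handed or neither, and define the {\em handedness measure}
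$$
\nu:=\sum_{x\in X}\xi(x)\delta_x .
$$
A stationary packing has intensity at most $1/5$. Our main results are as follows.

\begin{theo}\label{main1}
(Hard crosses break the mirror symmetry) For every $\delta\in(0,1)$ there is a $z_0$ such that, for $z\ge z_0$, every translation invariant ergodic Gibbs measure satisfies
$$
\big|\,\E\,\nu([0,1]^2)\,\big|\ge (1-\delta)/5 .
$$
In particular, for all large $z$ there are at least two translation invariant ergodic Gibbs measures, which are mirror images of one another.
\end{theo}

\begin{theo}\label{main2}
(No Gaussian field in equilibrium) Let $z\ge z_0(\delta)$, and consider any Gibbs measure which is invariant under translations and the mirror. There is a symmetric random variable $M$, with $(1-\delta)/5\le|M|\le1/5$ a.s., such that
$$
\lambda^{-2}\nu(\lambda B)\to M\,{\rm vol}(B)\quad\mbox{in }L^2
$$
for every rectangle $B$. Thus ${\rm Var}\,\nu(\lambda B)$ is of order $\lambda^4$, and no centering and scaling of $\nu(\lambda B)$ has a nondegenerate Gaussian limit.
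\end{theo}

{\em Remarks.} (i) The particles are identical, do not rotate, carry no label, and interact only by exclusion. The Gibbs measures are reversible laws for the adsorption dynamics, so at large $z$ this dynamics has more than one equilibrium.

(ii) The proof also gives the pressure to constant order. With $P=\frac15\log z$, it equals $P-\frac25\log P+\frac25\psi(2,1)+o(1)$, where $\psi$ is the explicit function (\ref{psi}).

(iii) The cross is not convex, and our argument uses its reentrant corners. The problem for discs and other convex solids is not settled here. Nor do we claim that there are exactly two phases.

\section{Related Models}

\subsection{Lattice packing}

For crosses with centers restricted to $\Z^2$, ordering at high activity is due to Heilmann and Pr{\ae}stgaard \cite{HP}. Jauslin and Lebowitz \cite{JL} treat a large class of lattice tiles. In these models there are finitely many close packings and every deviation from them has a definite cost, which is the setting of Pirogov--Sinai theory \cite{Za}. In the continuum a crystal can be translated, strained and dislocated, and there is no such gap.

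\subsection{Continuum models with additional structure}

Ruelle \cite{Ru} proved coexistence for the Widom--Rowlinson model, which has two species. Lebowitz, Mazel and Presutti \cite{LMP} obtained a liquid--vapor transition for Kac potentials with a four-body term. Disertori, Giuliani and Jauslin \cite{DGJ} established nematic order for hard plates with several allowed orientations. The phases in these three works are fluids. Bowen, Lyons, Radin and Winkler \cite{BLRW} obtained a fluid--solid transition for specially shaped planar molecules which rotate and interlock. For hard discs, Richthammer \cite{Ri} showed that all Gibbs measures are translation invariant, and Magazinov \cite{Ma} showed that near contacts percolate at high activity.

\subsection{Monotone surfaces}

Near close packing, a hard core gas is approximated by a system of linear inequalities for the displacements, an idea going back to Salsburg and Wood \cite{SW}. For the cross, this system splits into two independent monotone surfaces. Each is the bead model of Boutillier \cite{Bo}, whose surface tension is known explicitly \cite{Sun}. We derive the two bounds that we need in Section 3.2, using the determinants of Karlin and McGregor \cite{KM} and interlacing on a circle as in \cite{MOW}. The solution of the bead model is not new.

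Its role is as follows. A wall between crystals of opposite hand costs of order $P$ per unit length. A direct seam between two crystals of the {\em same} hand costs as much, because their lattices are out of register. So the usual Peierls argument gains nothing. Smoothness of the surface tension lets us spread the mismatch over a layer of width $P/\eps$, at a cost of order $\eps P$ per unit length (Section 3.4).

A second difficulty is that the mirror changes the shape of a region, so the inside of a contour cannot simply be flipped. In Section 4 we instead control the free energy of regions of {\em arbitrary} shape, up to a small surface term. This is done by induction over scales, using the entropy argument behind Shearer's inequality \cite{CGFS}. No cluster expansion is needed.

\section{Auxiliary Results}

Write $z=e^{5P}$. The letters $c,C$ denote positive absolute constants. We fix a sufficiently small $\eps>0$ and then let $P\to\infty$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on $\eps$, but not on the regions or configurations involved.

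For a bounded Borel set $R$, let $|R|$ be its area, and let $R^{-t}$ be the set of points at distance greater than $t$ from its complement. Let $dX$ be the measure $\sum_n dx_1\cdots dx_n/n!$ on finite subsets of $R$. Let $V_R(X)$ be the area of the part of $R^{-2}$ not covered by crosses. It depends only on $X\cap R$. Define
$$
w_R(dX):=e^{-PV_R(X)}1\{X\mbox{ is a packing}\}\,dX ,
$$
and let $Z(R)$ be the total mass of $w_R$. Then $Z(R)\le e^{|R|}$, and for disjoint $R,R'$,
\begin{equation}\label{sub}
w_{R\cup R'}\le w_R\otimes w_{R'} .
\end{equation}

For a finite union $D$ of polygons, viewed as a container, put
$$
\Xi(D):=\int e^{-P(|D|-5\#X)}\,dX ,
$$
the integral being over packings whose crosses lie in $D$. Thus $e^{P|D|}\Xi(D)$ is the grand partition function with hard walls. We ignore the boundaries of polygons, which are null. For disjoint containers,
\begin{equation}\label{super}
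\Xi(D)\,\Xi(D')\le\Xi(D\cup D'),\qquad \Xi(D)\le Z(D).
\end{equation}

\subsection{Local Structure}

Two crosses overlap exactly when the difference $(s,t)$ of their centers lies in
$$
S_2:=\{|s|<3,|t|<1\}\cup\{|s|<1,|t|<3\}\cup\{|s|<2,|t|<2\}.
$$
Hence distinct centers are at least $\sqrt5$ apart. The points $\pm a,\pm b,\pm(a+b),\pm(a-b)$ lie on the boundary of $S_2$. Every other nonzero point of $\LL$ has a coordinate of modulus at least $4$. We record three facts, in which $s$ and $t$ are small.

\medskip
(G1) The vectors $a+(s,t)$ and $b+(-t,s)$ lie outside $S_2$ if and only if $s,t\ge0$.

(G2) If $s,t\ge\zeta$, then adding $(s,t)$ to any of $a$, $a+b$, $a-b$ gives a point at distance at least $\zeta$ from $S_2$.

(G3) Suppose that in some region the packing is a $\delta$-perturbation of a translate of $\LL$. Two crosses whose centers differ by $a+(s,t)$ or $b+(-t,s)$ face each other along three unit edges, across two slits of width $s$ and one of width $t$. After a length $C\delta$ is removed at each end, these slits are uncovered and pairwise disjoint. So the uncovered area is at least $(1-C\delta)\sum(2s+t)$, summed over such pairs.

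\begin{lemm}\label{local}
There are constants $r_0,\gamma>0$ with the following property. Let $v(x)$ be the uncovered area in the disc of radius $r_0$ about $x$. If $v(x)\le\gamma$, there is a translate $T$ of $\LL$ or $\LL'$ such that, in the disc of radius $30$ about $x$, each center is within $Cv(x)$ of $T$ and each point of $T$ is within $Cv(x)$ of a center. We may take $C\gamma<1/100$.
\end{lemm}

{\em Proof.} Consider a tiling by translates of $S$ which has a center at the origin. The reentrant corner $(\frac12,\frac12)$ must be filled by a convex corner of another cross. That cross is centered at $(2,1)$ or $(1,2)$, and the same holds after each quarter turn.

If $(1,2)$ is a center then $(-1,2)$ is not, so $(-2,1)$ is. Going around, we see that either all of $\pm a,\pm b$ are centers or all of their mirror images are. The two cases exclude each other, and the case which occurs passes from a cross to its four neighbors. So the tiling is a translate of $\LL$ or $\LL'$.

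By compactness, for each small $\delta$ there are $r_0\ge60$ and $\gamma$ such that $v(x)\le\gamma$ forces the packing to be a $\delta$-perturbation of a tiling in the disc of radius $50$. By (G3), all gaps $s,t$ in the disc of radius $45$ are then at most $Cv(x)$. Summing along paths of bounded length gives the claim. \qed

A point $x$ of the plane is {\em singular} if $v(x)>\gamma$. Otherwise it is {\em right} or {\em left}, according as the lattice is $\LL$ or $\LL'$. A right point and a left point are more than $10$ apart.

\subsection{Monotone Arrays}

A real function $u$ on a subset of $\Z^2$ is {\em increasing} if its increments along all $e_1$-bonds and $e_2$-bonds of that subset are nonnegative. For $G,\eta>0$ put
$$
F(G,\eta):=-\frac12\int_0^1\log(\eta^2+\pi^2t^2/G^2)\,dt .
$$
Then
$$
\partial_GF=\int_0^1\frac{\pi^2t^2\,dt}{G(\eta^2G^2+\pi^2t^2)},\qquad
-\partial_\eta F=\frac G\pi\arctan\frac{\pi}{\eta G}\in(0,G/2).
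$$
The first expression has negative $G$-derivative and runs from $\infty$ to $0$. The second has negative $\eta$-derivative. Hence
\begin{equation}\label{psi}
\psi(h):=\max_{G>0}\{F(G,h_1-h_2)-h_2G\}
\end{equation}
is smooth on $\{h_1>h_2>0\}$. Let $G_*$ be the maximizer at $h=(2,1)$, and put $g=(g_1,g_2):=-\nabla\psi(2,1)$. Then $g_1=-\partial_\eta F(G_*,1)>0$ and $g_2=G_*-g_1>0$.

Let $I_r:=\{i(e_1+e_2)+je_1:1\le i,j\le r\}$. For a translate $I$ of $I_r$, let $\Sigma(I)=(\Sigma_1,\Sigma_2)$ be the sums of the increments of $u$ over the $e_1$-bonds and the $e_2$-bonds inside $I$.

\begin{lemm}\label{upper}
For $h$ near $(2,1)$ and $2\le r\le P$, the integral of $e^{-h\cdot\Sigma(I_r)}$ over increasing $u:I_r\to[-P,P]$ is at most $\exp(r^2\psi(h)+Cr\log P)$.
\end{lemm}

{\em Proof.} Call the sites with a fixed $j$ a row. Consecutive rows $x,y$ interlace: $x_1\le y_1\le x_2\le\dots\le x_r\le y_r$. With $\eta=h_1-h_2$, the bonds between them contribute at least
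$$
h_2(x_r-x_1)+\eta\sum_i(y_i-x_i)
$$
to $h\cdot\Sigma$. For almost all ordered $x,y$, the indicator of interlacing times $e^{-\eta\sum(y_i-x_i)}$ equals $\det[\mathcal K(y_j-x_i)]$, where $\mathcal K(t)=e^{-\eta t}1\{t\ge0\}$. This is the kernel of the $r$-th exterior power of convolution by $\mathcal K$.

Fix the integer parts of the first and last entries of each row. There are at most $e^{Cr\log P}$ choices. Each row then lies in a given interval $A$ of length $\rho\in[1,2P+2]$, and has $x_r-x_1\ge\rho-2$.

Now $(\mathcal K1_A)^*(\mathcal K1_A)=1_A(\eta^2-\partial^2)^{-1}1_A$. By the variational formula for the inverse of a positive operator, this is dominated by the resolvent on $A$ with Neumann boundary conditions. The norm of an exterior power is the product of the largest singular values. So the $r$-th exterior power of $\mathcal K1_A$ has norm at most
$$
\prod_{i=0}^{r-1}(\eta^2+\pi^2i^2/\rho^2)^{-1/2}\le\exp\big(rF(\rho/r,\eta)+C\log P\big).
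$$
Together with the factor $e^{-h_2(\rho-2)}$, each of the $r-1$ steps contributes at most $\exp(r\psi(h)+C\log P)$. The indicator functions of the first and last rows have $L^2$ norms at most $e^{Cr\log P}$. \qed

\begin{lemm}\label{lower}
There is a function $\varphi$ on a neighborhood of $g$ such that
\begin{equation}\label{quad}
\varphi(G_1,G_2)-2G_1-G_2\ge\psi(2,1)-C|(G_1,G_2)-g|^2 ,
\end{equation}
and such that the following holds. If $\I\subset\Z^2$ is a rectangle with sides $O(P)$, then the increasing $u$ on $\I$ with $|u(i,j)-G_1i-G_2j|\le C\sqrt P$ have volume at least $\exp(\#\I\,\varphi(G_1,G_2)-o(P^2))$.
\end{lemm}

{\em Proof.} Put $G=G_1+G_2$, choose $\eta$ with $-\partial_\eta F(G,\eta)=G_1$, and set $\varphi:=F(G,\eta)+\eta G_1$. This function is smooth near $g$, with $d\varphi=\partial_GF\,dG+\eta\,dG_1$. At $g$ we have $\eta=\partial_GF=1$. So the left side of (\ref{quad}) has a critical point there, with value $\psi(2,1)$. This gives (\ref{quad}).

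Let $n$ be a large odd integer and $\rho=nG$. Consider rows $x_1<\dots<x_n<x_{n+1}:=x_1+\rho$, and put
$$
\Delta(x):=\prod_{1\le i<j\le n}\sin\frac{\pi(x_j-x_i)}\rho .
$$
This is a constant multiple of $\det[e^{2\pi{\rm i}kx_j/\rho}]$, where $|k|\le(n-1)/2$. Integrating the determinant column by column gives
\begin{equation}\label{eigen}
\int_{x_i<y_i<x_{i+1}}e^{-\eta\sum(y_i-x_i)}\Delta(y)\,dy=\chi_n\Delta(x),\qquad
\chi_n:=\frac{1-e^{-\eta\rho}}{\prod_k(\eta-2\pi{\rm i}k/\rho)} .
\end{equation}
By Riemann sums, $n^{-1}\log\chi_n\to F(G,\eta)$, and the $\eta$-derivatives converge too.

Dividing the integrand in (\ref{eigen}) by $\chi_n\Delta(x)$ defines a Markov chain on rows. By reflection, (\ref{eigen}) also holds with the integral taken over the earlier row. Hence the law proportional to $\Delta^2$, on rows modulo translation, is stationary. This law and the chain are invariant under cyclic relabeling.

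Extend each row by $x_{i+n}=x_i+\rho$, and use successive rows as the values of $u$ on successive diagonals of $\Z^2$. Start on a diagonal before $\I$, with $u=0$ at one of its sites within distance $O(P)$ of $\I$. Then $u$ is increasing and has stationary increments. Differentiating (\ref{eigen}) in $\eta$ shows that the mean $e_1$-increment is $-n^{-1}\partial_\eta\log\chi_n\to G_1$. The mean $(e_1+e_2)$-increment is $G$.

The differential entropy of a row given the previous one is $\log\chi_n-\eta\,\partial_\eta\log\chi_n$, since the terms in $\log\Delta$ cancel by stationarity. Divided by $n$, this tends to $\varphi$. By cyclic symmetry and Shearer's inequality, any $s$ coordinates of the row have at least $s/n$ times this conditional entropy. Choose $n$ very large in terms of $P$. The chain rule then gives $H(u|_\I)\ge\#\I\,\varphi-1$.

Take a product grid in $\I$, of mesh at most $\sqrt P$ and with $O(P)$ points, which includes the corners of $\I$. Let $Y$ be the vector of integer parts of $u$ on the grid. Its coordinates have mean modulus $O(P)$, so $H(Y)=O(P\log P)$. Let $f(y)$ be the logarithm of the volume of the increasing arrays which are within $1$ of $y$ on the grid. By the Brunn--Minkowski inequality $f$ is concave. Therefore
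$$
H(u|_\I)\le H(Y)+\E f(Y)\le O(P\log P)+f(\E Y).
$$
Up to an additive constant, $\E Y$ is within $2$ of $G_1i+G_2j$. By monotonicity, the arrays counted by $f(\E Y)$ are within $C\sqrt P$ of this affine function on all of $\I$. \qed

\subsection{Free Energy Estimates}

Put
$$
p_0:=\tfrac25(\psi(2,1)-\log P),\qquad m:=P^{1/4},
$$
$$
a^*:=a+(g_1,g_2)/P,\qquad b^*:=b+(-g_2,g_1)/P,\qquad \LL^*:=\Z a^*+\Z b^* .
$$
The lattice $\LL^*$ describes the typical thermal expansion of a right-handed crystal.

Define the {\em phase} $\Phi(x)$ of a right point $x$ to be the class in $\R^2/\LL^*$ of the center nearest to $x$. At all other points put $\Phi(x):=\star$. We use the quotient metric on $\R^2/\LL^*$, and place $\star$ at distance $2$ from every class. Let $\osc(W)$ be the mean of $\dist(\Phi(x),\Phi(y))$ over $x,y\in W$.

By Lemma \ref{local}, $\dist(\Phi(x),\Phi(y))\le C(v(x)+v(y)+1/P)$ whenever $|x-y|\le1$. Let $W$ be a square of side $m$, in any position, and let $W'$ be the concentric square of side $3m/4$. Summing along segments and averaging, we get
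\begin{equation}\label{crude}
Pm\,\osc(W')\le C(PV_W+m^2).
\end{equation}

\begin{prop}\label{window}
For $0\le\kappa\le c$,
\begin{align}
\int\exp\big(\tfrac12PV_W1\{V_W>1/m\}\big)\,dw_W&\le\exp\big((p_0+o(1))m^2\big),\label{w1}\\
\int\exp\big(\kappa Pm\,\osc(W')\big)\,dw_W&\le\exp\big((p_0+C\kappa^2+o(1))m^2\big).\label{w2}
\end{align}
\end{prop}

{\em Proof.} By (\ref{crude}), the set $\{V_W>1/m\}$ contributes at most $\exp(Cm^2-P^{3/4}/2)$ to either integral. This is negligible, since $|p_0|m^2=O(P^{1/2}\log P)$.

Suppose that $V_W\le1/m$, and put $r=\lceil P^{1/8}\rceil$. No point of $W^{-r/2}$ is singular, so these points are all right or all left. In the left case $\osc(W')=0$, and the remaining estimate is the mirror image of the right case. So assume that they are right.

Apply Lemma \ref{local} at points spaced one unit apart along segments from the center of $W$. On each segment the values of $v$ sum to at most $CV_W$. Hence on $W^{-r/2}$ the packing is a $(C/m)$-perturbation of a single translate $T$ of $\LL$. We may choose $T$ from a fixed list of $O(P)$ translates.

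Let $\I=T\cap W^{-r}$, so that $\#\I=m^2/5+O(mr)$. Write the center attached to $y\in\I$ as $y+(u^1(y),u^2(y))/P$. The other centers lie in a set of area $O(mr)$ and contribute a factor $e^{O(mr)}$.

By (G1), $u^1$ is increasing in the basis $(a,-b)$, and $u^2$ is increasing in the basis $(b,a)$. By (G3), $PV_W$ is at least $1-o(1)$ times the sum of all their increments, with weight $2$ on the first basis vector and weight $1$ on the second.

For each of the two fields, cover all but $O(mr)$ sites of $\I$ by disjoint translates of $I_r$. Drop the other bonds and apply Lemma \ref{upper}. The Jacobian is $P^{-2\#\I}$. The errors in the exponent, apart from the factor $1-o(1)$ in the weights, total $O(mr\log P+m^2r^{-1}\log P)=o(m^2)$. This proves (\ref{w1}).

For (\ref{w2}), note that the phase of the center attached to $y$ is, up to a constant, $(u^1(y)-g\cdot y,\,u^2(y)-g\cdot y)/P$. Here $y$ is written in the basis belonging to the field. Let $\bar u(y)$ be the mean of a field $u$ over $y+I_r$. Its discrete gradient is $r^{-2}\Sigma(y+I_r)$, plus $r^{-2}$ times the increments along $O(r)$ bonds leaving $y+I_r$. Also, the mean of $|u-\bar u|$ is at most $Cr$ times the mean increment. The increments sum to at most $CPV_W$. So the $L^1$ Poincar\'e inequality for $\bar u-g\cdot y$ gives
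$$
Pm\,\osc(W')\le C\sum_{u^1,u^2}\ \sum_{I\subset\I}|r^{-2}\Sigma(I)-g|+C(1/r+r/m)PV_W ,
$$
where $I$ runs over translates of $I_r$. The last term is absorbed in the factor $1-o(1)$ above.

The translates form $r^2$ families of disjoint sets. The inner sum is the average, over these families, of $\sum_I|\Sigma(I)-r^2g|$. By convexity it suffices to treat one family for each field. For $\theta=C\kappa$, bound $e^{\theta|x|}$ by the sum of $e^{\theta\sigma\cdot x}$ over $\sigma\in\{\pm1\}^2$. Then apply Lemma \ref{upper} on each $I$, and use
$$
\psi((2,1)-\theta\sigma)-\theta\sigma\cdot g\le\psi(2,1)+C\theta^2 .
$$
This proves (\ref{w2}). \qed

We now introduce the next scale. Let $S^*$ be the image of $S$ under the linear map taking $(a,b)$ to $(a^*,b^*)$. It tiles the plane along $\LL^*$, and its boundary is within $C/P$ of that of $S$. Put
$$
k:=\lceil\eps^{-2}P\rceil,\qquad \ell:=k|a^*| .
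$$
The {\em cells} are the set $\{ia^*+jb^*:1\le i,j\le k\}+S^*$ and its translates by $k\LL^*$. They are squares of area $\ell^2$ with jagged sides, and they tile the plane. A cell $Q$ is {\em ordered} if for some $\theta\in\R^2/\LL^*$,
$$
\int_{Q^{-m}}\dist(\Phi(x),\theta)\,dx\le\eps^3\ell^2 .
$$
This event depends only on $X\cap Q$.

Suppose that a point $y\in\theta+\LL^*$ has no center within distance $\eps$. Then $\dist(\Phi(x),\theta)>\eps$ whenever $|x-y|<1/10$, because every right point has a center within distance $1.7$. Consequently:
\begin{equation}\label{match}
\begin{array}{l}
\mbox{in an ordered cell, all but $C\eps^2k^2$ points of $\theta+\LL^*$}\\
\mbox{have a center within distance $\eps$.}
\end{array}
\end{equation}

\begin{prop}\label{region}
(i) For every bounded Borel set $R$,
$$
\log Z(R)\le(p_0+o(1))|R|+C|R\setminus R^{-2m}|\log P .
$$

(ii) Let $R$ be a rectangle with sides $O(P)$, and let $s(R)$ be the area of the singular points in $R^{-2m}$. Then $\int e^{cPs(R)}dw_R\le\exp(p_0|R|+o(P^2))$.

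(iii) Let $Q$ be a cell. The event that $Q$ is not ordered, although the right points of $Q^{-m}$ have area at least $\ell^2/2$, has $w_Q$-measure at most $\exp(p_0\ell^2-c\eps^6P^2)$.
\end{prop}

{\em Proof.} For (i), cover $R^{-2m}$ by disjoint squares of side $m$ contained in $R$. Use (\ref{sub}), (\ref{w1}), and the bound $Z(R')\le e^{|R'|}$ for the remainder $R'$.

For (ii), use the squares $W\subset R$ of side $m$ with corners on a grid of mesh $m/2$. They split into four families of disjoint squares, and the sets $W'$ cover $R^{-2m}$. The singular area in $W'$ is at most $CV_W1\{V_W>\gamma\}$. Apply H\"older's inequality to the four families, followed by (\ref{sub}) and (\ref{w1}).

For (iii), use such a grid in a square of side $\ell-C$ contained in $Q$. In each $W'$, choose a value of $\Phi$ whose mean distance from $\Phi$ on $W'$ is at most $\osc(W')$. Neighboring sets $W'$ share a third of their area. So their chosen values differ by at most three times the sum of their oscillations. Join pairs of squares by a path along a row and then a column, and average. This gives
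$$
\osc(Q^{-m})\le C(m/\ell)\sum_W\osc(W')+o(1).
$$
On the event in question $\osc(Q^{-m})\ge\eps^3/3$, and therefore $\sum_WPm\,\osc(W')\ge c\eps^3P\ell$. By H\"older's inequality and (\ref{w2}), the event has measure at most
$$
\exp\big(p_0\ell^2+C\kappa^2\ell^2-c\kappa\eps^3P\ell+o(P^2)\big).
$$
Take $\kappa$ to be a small multiple of $\eps^3P/\ell$. \qed

Next we give the matching lower bounds.

\begin{prop}\label{crystal}
(i) Let $a'=a^*+\alpha/P$ and $b'=b^*+\alpha'/P$, with $|\alpha|,|\alpha'|\le c$. Let $\I\subset\Z^2$ be a rectangle with sides $O(P)$, and put $A=\#\I\,\det(a',b')$. Let $\mathcal C$ be the set of packings obtained from $\{x_0+ia'+jb':(i,j)\in\I\}$ by moving each point at most $CP^{-1/2}$. Then
$$
e^{-P(A-5\#\I)}\int_{\mathcal C}dX\ge\exp\big(p_0A-C(|\alpha|^2+|\alpha'|^2)\#\I-o(P^2)\big).
$$

(ii) For a cell $Q$, the packings in which every point of $Q^{-m}$ is right contribute at least $\exp(p_0\ell^2-o(P^2))$ to $\Xi(Q)$.
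\end{prop}

{\em Proof.} (i) Choose $u^1$ and $u^2$ by Lemma \ref{lower}, in the bases $(a,-b)$ and $(b,a)$, with slopes $(g_1+\alpha_1,\,g_2-\alpha'_1)$ and $(g_1+\alpha'_2,\,g_2+\alpha_2)$. Place the centers at $x_0+ia+jb+(u^1,u^2)/P$.

Only the eight lattice vectors on the boundary of $S_2$ could lead to an overlap. The vectors $\pm a,\pm b$ are covered by (G1). Monotonicity of $u^2$ keeps the second coordinate along $a+b$ at least $3$. Monotonicity of $u^1$ does the same for the first coordinate along $a-b$. So we obtain a packing, and it determines the arrays.

Finally, $P(\det(a',b')-5)$ is the sum of $2G_1+G_2$ over the two slopes, plus $O(1/P)$. The claim follows from (\ref{quad}).

(ii) Let $\zeta=P^{-1/4}$. Take $a'=a^*-2\zeta(1,1)/k$ and $b'=b^*-2\zeta(-1,1)/k$, and center the $k\times k$ crystal in $Q$. Relative to $\LL^*$, the site $(k,j)$ is displaced by $-(2\zeta/k)(k-j,j-1)$. By (G2), its cross avoids the tiles outside $Q$ unless $j$ is within $O(P^{3/4})$ of $1$ or $k$. The other three sides are obtained by quarter turns.

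Delete these $O(P^{3/4})$ exceptional crosses. Projecting out their positions does not decrease the $dX$-measure, and the cost in the exponent is $O(P^{7/4})$. Since $\ell^2-A=O(\zeta k)$, the claim follows from (i). \qed

\subsection{Fitting a Packing into a Container}

Let $D$ be a finite union of cells. Let $e(D)$ be the number of cell sides on its boundary. Let $N_D(X)$ be the number of those sides whose cell in $D$ is not ordered. The following estimate says that an ordered boundary can be brought into register with the walls of the container at small cost.

\begin{prop}\label{frame}
There is an absolute constant $C_0$ such that
$$
\int e^{-C_0P\ell N_D}\,dw_D\le\Xi(D)\,e^{C\eps P\ell\,e(D)} .
$$
\end{prop}

{\em Proof.} Put $k_1=\lceil\eps k\rceil$. Consider a boundary side whose cell $Q$ is ordered. After a translation and quarter turns, $Q$ has indices $1\le i,j\le k$ and the side is $i=k$.

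Choose $\theta$ from a fixed $\eps$-net of the disc of radius $2$, so that it represents the phase of $Q$ up to $\eps$. Call $(i,j)$ {\em matched} if there is a center within $2\eps$ of $\theta+ia^*+jb^*$. By (\ref{match}) and averaging, there is an $i_0\in[k-2k_1,k-k_1]$ with the following property. For all but $C\eps k$ of the rows $3k_1<j\le k-3k_1$, the sites $(i,j)$ with $i_0-10\le i\le i_0$ are all matched. Call these rows {\em regular}.

Let $\Pi$ be the part of $Q$ covered by the tiles $\theta+ia^*+jb^*+S^*$ with $i>i_0$ and $3k_1<j\le k-3k_1$. The strips $\Pi$ belonging to different sides are at least $k_1/2$ apart. Let $R_0$ be $D$ with all strips removed.

Fix the list of ordered sides and the data $(\theta,i_0)$ for each. There are at most $P^{Ce(D)}$ choices. Write $N$ for the number of remaining boundary sides. The conditions on regular rows define a set $\mathcal X$ of packings in $R_0$. By (\ref{sub}) and Proposition \ref{region}(i), the contribution of these data to the integral is at most
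\begin{equation}\label{before}
e^{-C_0P\ell N}\,w_{R_0}(\mathcal X)\prod_\Pi\exp\big(p_0|\Pi|+o(P^2)\big).
\end{equation}

{\em Refilling the strips.} Put $d=k-i_0$ and $\zeta=10\eps$. In each strip use the crystal of Proposition \ref{crystal}(i), with sites $\I=\{i_0<i\le k,\ 3k_1<j\le k-3k_1\}$ placed at
$$
ia^*+jb^*+\frac{k-i}{d}\big(\theta+\zeta(1,1)\big)-\frac{i-i_0}{d}\,\zeta(1,1).
$$
Here $\alpha'=0$ and $|\alpha|\le CP/d\le C\eps$. Hence $|\alpha|^2\#\I\le C\eps^3k^2\le C\eps P\ell$. Also $|A-|\Pi||\le C\eps\ell$. So the left side in Proposition \ref{crystal}(i) is at least
\begin{equation}\label{strip}
\exp\big(p_0|\Pi|-C\eps P\ell\big).
\end{equation}

The last column is displaced by $-\zeta(1,1)+o(1)$ from $\LL^*$. By (G2), the new crosses therefore lie in $D$. The first column is displaced by $\zeta(1,1)+o(1)$ from $\theta+\LL^*$. By (G2) again, the new crosses overlap no matched cross with $i\le i_0$. The tile of a matched site contains no second center, since centers are $\sqrt5$ apart.

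Now take $X\in\mathcal X$ and add the new crosses. Delete each old cross which overlaps a new one or is not contained in $D$. A deleted cross lies within a bounded distance of one of the following:
\begin{itemize}
\item one of the $N$ sides without a strip;
\item a short side of a strip, or a part of $\partial D$ within $Ck_1$ of a cell corner;
\item the site $(i_0,j)$ of an irregular row.
\end{itemize}
So at most $C\eps\ell\,e(D)+C\ell N$ crosses are deleted.

{\em The uncovered area.} In $R_0^{-2}$, the uncovered area is at most $V_{R_0}(X)$ plus five times the number of deletions. In $R_0\setminus R_0^{-2}$, it is at most $C\eps$ per regular row, apart from the neighborhoods just listed. In a strip it is at most $|\Pi|-5\#\I+C\eps\ell$, because the new crosses have area at most $C\eps\ell$ outside $\Pi$. The resulting packing $X'$ in the container $D$ thus satisfies
$$
|D|-5\#X'\le V_{R_0}(X)+\sum_\Pi(A-5\#\I)+C\eps\ell\,e(D)+C\ell N .
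$$

The new crosses can be read off from $X'$, since they are exactly those near the prescribed sites. The deleted centers lie in a fixed set of area at most $C\ell\,e(D)$. Integrating them out therefore costs a factor of at most $e^{C\ell e(D)}$. Using (\ref{strip}), we conclude that
$$
\Xi(D)\ge e^{-C\eps P\ell e(D)-CP\ell N}\,w_{R_0}(\mathcal X)\prod_\Pi e^{p_0|\Pi|}.
$$
Take $C_0$ larger than the coefficient of $P\ell N$, compare with (\ref{before}), and sum over the data. \qed

\subsection{The Cost of Walls}

Put $J:=\lceil\eps^{-10}\rceil$ and $L:=J\ell$. The {\em boxes} are the squares of the grid $L\Z^2$. Unlike the cells, they are permuted by the mirror.

A box $U$ is {\em right-good} if at most $\eps J^2$ of the cells contained in it fail to be ordered. It is {\em left-good} if the mirror image of the configuration makes the mirror image of $U$ right-good. It is {\em good} if it is one of these, and {\em bad} otherwise.

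The {\em sign} $\sigma(U)$ is $+1$ if the right points of $U^{-m}$ have at least as much area as the left points, and $-1$ otherwise. A right-good box has sign $+1$, and a left-good box has sign $-1$. All these notions depend only on $X\cap U$. A side between two boxes of opposite signs is a {\em wall}.

\begin{prop}\label{boxes}
If the boxes $U$ and $U'$ share a side, then
\begin{align*}
Z(U)&\le\exp(p_0L^2+o(P^2)),\\
w_U(U\mbox{ is bad})&\le\exp(p_0L^2-c\sqrt\eps\,PL),\\
w_{U\cup U'}(\sigma(U)\ne\sigma(U'))&\le\exp(2p_0L^2-cPL).
\end{align*}
\end{prop}

{\em Proof.} The first bound is Proposition \ref{region}(i).

Let $R$ be $U$ or $U\cup U'$. On $R^{-2m}$, consider the distance to the set of right points, truncated at $1$. It equals $0$ at right points and $1$ at left points, and its gradient vanishes a.e.\ off the singular set. By the Sobolev--Poincar\'e inequality, the smaller of the right and left areas is at most $Cs(R)^2$. So if the two signs differ, then $s(U\cup U')\ge cL$. The third bound follows from Proposition \ref{region}(ii).

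The same proposition handles the event $s(U)\ge c\sqrt\eps L$. Outside this event we may assume, by symmetry, that the points of $U^{-2m}$ which are not right have area at most $\eps L^2/10$. If $U$ is bad, then at least $\eps J^2/2$ of its cells exhibit the event in Proposition \ref{region}(iii). Fix these cells, in at most $2^{J^2}$ ways, and use Proposition \ref{region}(i) on the rest of $U$. The gain in the exponent is $c\eps^7J^2P^2-o(P^2)$, which exceeds $PL$. \qed

\section{Proof of Theorem \ref{main1}}

For $n$ a power of two, let $B_n$ be a square array of $n\times n$ cells. Let $\mu_n$ be the law of the hard core gas in the container $B_n$. Put
$$
q_n:=\frac{\log\Xi(B_n)}{|B_n|},\qquad \bar n:=n/J .
$$
By (\ref{super}), $q_n$ increases to a limit $p$. Propositions \ref{region}(i) and \ref{crystal}(ii), applied cell by cell, show that $q_n=p_0+o(1)$ uniformly in $n$. So $p_0$ may be replaced by $q_n$ or $p$ in any estimate on a region of area $O(P^2)$, at a cost $o(P^2)$. Note that $o(P^2)\le\eps PL$.

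For a finite union $\Lambda$ of boxes, let $\#\Lambda$ be the number of its boxes. A {\em boundary box} of $\Lambda$ is one which shares a side or a corner with a box outside $\Lambda$. Let $\beta(\Lambda)$ be the number of boundary boxes.

Let $n_0$ be the least power of two with $n_0/J\ge\eps^{-2}$. We prove the following two statements for all $n\ge n_0$, with a suitable absolute constant $C_1$.

\medskip
$({\rm O}_n)$ Under $\mu_n$, the expected fraction of cells which are not ordered is at most $2\eps$.

\smallskip
$({\rm U}_n)$ Every union of boxes $\Lambda$ contained in a square of side $4n\ell$ satisfies
$$
\log Z(\Lambda)\le q_n|\Lambda|+C_1\eps PL(\beta(\Lambda)+\bar n).
$$

\begin{prop}\label{OtoU}
Assume $({\rm O}_n)$. Then every union of boxes $\Lambda$ contained in a square of side $n\ell/3$ satisfies
\begin{equation}\label{free}
\log Z(\Lambda)\le q_n|\Lambda|+C\eps PL\,\beta(\Lambda).
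\end{equation}
Consequently $({\rm U}_{2n})$ holds, with an absolute constant $C_1$.
\end{prop}

{\em Proof. Step 1: a lower bound for containers.} We claim that every finite union $D$ of cells satisfies
\begin{equation}\label{low}
\log\Xi(D)\ge q_n|D|-C\eps P\ell\,e(D).
\end{equation}
Tile the plane by translates of $B_n$ and fill them with independent samples of $\mu_n$. This gives a packing $X$ of the plane. Let $H$ denote entropy relative to $dX$. List the cells in some order, one copy of $B_n$ after another, using the same order within each copy. Put
$$
f(Q):=H(X\cap Q\mid\mbox{earlier cells of the same copy})-P\,\E(\mbox{uncovered area of }Q).
$$
By the chain rule, $f$ sums to $\log\Xi(B_n)$ over one copy. Conditioning reduces entropy, and the copies are independent. Hence, for a translate $D'$ of $D$ by a vector of $k\LL^*$,
$$
\sum_{Q\subset D'}f(Q)\le H(X\cap D')-P\,\E V_{D'} .
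$$
By the Gibbs variational inequality and Proposition \ref{frame}, the right side is at most
$$
\log\Xi(D)+C\eps P\ell\,e(D)+C_0P\ell\,\E N_{D'} .
$$
Average over the $n^2$ translates in one period. The average of the left side is $q_n|D|$. By $({\rm O}_n)$, the average of $\E N_{D'}$ is at most $2\eps\,e(D)$. This proves (\ref{low}).

{\em Step 2: an upper bound for containers.} Suppose that $D$ lies in a $d\times d$ array of cells, with $d\le n$. Place $t=\lfloor n/d\rfloor^2$ disjoint translates of $D$ in $B_n$, and let $D''$ be the rest of $B_n$. Then $\Xi(D)^t\,\Xi(D'')\le\Xi(B_n)$ and $e(D'')\le t\,e(D)+4n$. Apply (\ref{low}) to $D''$. Since $n/t\le4d$, we get
\begin{equation}\label{up}
\log\Xi(D)\le q_n|D|+C\eps P\ell\,(e(D)+d).
\end{equation}

{\em Step 3: regions with a good boundary.} Let $\Lambda$ be as in the statement and connected through sides, and write $\beta=\beta(\Lambda)$. We claim that
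\begin{equation}\label{pure}
w_\Lambda(\mbox{all boundary boxes are right-good})\le\exp(q_n|\Lambda|+C\eps PL\beta).
\end{equation}
For $1\le j\le J/30$, let $D_j$ be the union of the cells contained in $\Lambda^{-10j\ell}$. The cells of $D_j$ along its boundary lie in the union of the boundary boxes, and they are distinct for different $j$. That union contains at most $J^2\beta$ cells. On the event in (\ref{pure}), at most $(\eps J^2+CJ)\beta$ of them are not ordered. So for some $j$,
$$
e(D_j)+N_{D_j}/\eps\le CJ\beta .
$$
Fix such a $j$ and split $\Lambda$ into $D_j$ and its complement, using (\ref{sub}). On $D_j$, apply Proposition \ref{frame} and then (\ref{up}). Here we may take $d\le\min(n,CJ\beta)$, since $\Lambda$ is connected.

The set $\Lambda\setminus D_j$ has area at most $L^2\beta$, and its boundary layer of width $2m$ has area $O(mP)\beta$. By Proposition \ref{region}(i), it contributes at most $\exp(q_n|\Lambda\setminus D_j|+o(P^2)\beta)$. Summing over $j$ proves (\ref{pure}).

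Applying (\ref{pure}) to the mirror image of $\Lambda$ gives the same bound for left-good boundaries.

{\em Step 4: arbitrary boundaries.} Call a box of $\Lambda$ {\em flawed} if it is bad, or if it shares a wall with another box of $\Lambda$. Group the flawed boxes into clusters, connected through sides or corners.

The {\em hull} of a cluster consists of the cluster and all boxes which cannot be joined to infinity through sides without meeting it. The {\em rim} consists of the boxes outside the hull which touch the cluster. The rim is connected through sides, by a lemma of Kesten (see \cite{Ti}).

Call a cluster {\em inner} if its hull and rim lie in $\Lambda$. The rim of an inner cluster has no flawed box, so it has a constant sign. Every cluster inside the hull of an inner cluster is inner. Let $\Gamma$ be the union of the clusters which are not inner, and let $\Lambda_i$ be the side-connected components of $\Lambda\setminus\Gamma$.

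Give each maximal inner hull the sign of its rim. The modified sign is constant on each $\Lambda_i$. No box in an inner hull is a boundary box of $\Lambda_i$. Hence the boundary boxes of each $\Lambda_i$ are all right-good or all left-good. Moreover,
$$
\sum_i\beta(\Lambda_i)\le\beta(\Lambda)+8\#\Gamma .
$$

A maximal disjoint family of bad boxes and of adjacent pairs with opposite signs, taken within $\Gamma$, has at least $\#\Gamma/8$ members. Given $\Gamma$, there are at most $C^{\#\Gamma}$ choices for this family, and at most $2^{\sum\beta(\Lambda_i)}$ choices for the signs of the $\Lambda_i$. By (\ref{sub}), (\ref{pure}) and Proposition \ref{boxes},
$$
Z(\Lambda)\le e^{q_n|\Lambda|+C\eps PL\beta(\Lambda)}\sum_\Gamma e^{(C\eps-c\sqrt\eps)PL\,\#\Gamma}.
$$

A cluster of $s$ boxes which is not inner lies within $s+1$ steps of a boundary box of $\Lambda$. So there are at most $\beta(\Lambda)C^s$ possible such clusters. For small $\eps$ and large $P$, the sum over $\Gamma$ is therefore at most $e^{\beta(\Lambda)}$. This proves (\ref{free}).

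To obtain $({\rm U}_{2n})$, cut $\Lambda$ along the box grid into a bounded number of parts to which (\ref{free}) applies. This adds at most $C\bar n$ boundary boxes. Then use $q_n\le q_{2n}$. \qed

With $C_1$ now fixed, we turn to the Peierls estimate. A {\em contour} in $\Lambda$ is a connected component of the set of walls between boxes of $\Lambda$. Let $Y_s$ be the number of walls which belong to contours with at least $s$ walls. Let $Y_{\rm bad}$ be the number of bad boxes in $\Lambda$.

\begin{lemm}\label{peierls}
Let $q$ be some $q_n$ or $p$, and let $\Theta\ge C_1\eps PL\beta(\Lambda)$. Suppose that the law of $X\cap\Lambda$ is at most $e^{\Theta-q|\Lambda|}w_\Lambda$. Suppose also that
$$
\log Z(\Lambda')\le q|\Lambda'|+C_1\eps PL\beta(\Lambda')+\Theta
$$
for every union of boxes $\Lambda'\subset\Lambda$. Then, with $K=cPL$, any given $s$ sides are all walls with probability at most $e^{3\Theta-2Ks}$. Furthermore,
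$$
\E Y_s\le3\Theta/K+\#\Lambda\,e^{-Ks/2},\qquad
\E Y_{\rm bad}\le3\Theta/(\sqrt\eps K)+\#\Lambda\,e^{-\sqrt\eps K}.
$$
\end{lemm}

{\em Proof.} Among $s$ given sides, choose at least $s/7$ whose pairs of boxes are disjoint. Apply Proposition \ref{boxes} to these pairs, and the hypothesis to the rest of $\Lambda$. The rest has at most $\beta(\Lambda)+Cs$ boundary boxes. Since $\eps$ is small, the first claim follows. In the same way, $s$ given boxes are all bad with probability at most $e^{3\Theta-2\sqrt\eps Ks}$.

There are at most $\#\Lambda\,C^j$ connected sets of $j$ sides. Summing over families of such sets with $j\ge s$ gives
$$
\E e^{KY_s}\le\exp\Big(3\Theta+\#\Lambda\sum_{j\ge s}(Ce^{-K})^j\Big).
$$
Similarly, $\E e^{\sqrt\eps KY_{\rm bad}}\le e^{3\Theta}(1+e^{-\sqrt\eps K})^{\#\Lambda}$. Now apply Jensen's inequality. \qed

\begin{prop}\label{UtoO}
For $n\ge n_0$, $({\rm U}_n)$ implies $({\rm O}_n)$.
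\end{prop}

{\em Proof.} Let $B^+$ consist of all cells within distance $6L$ of $B_n$, and let $\Lambda$ consist of all boxes within distance $2L$ of $B_n$. Then $\Lambda\subset B^+$ and $\beta(\Lambda)\le C\bar n$.

Sample $\mu_n$ in $B_n$. Independently, fill each other cell of $B^+$ from its hard core gas, conditioned on the event in Proposition \ref{crystal}(ii). The resulting law is at most $\exp(-q_n|B^+|+o(P^2)\bar n)\,w_{B^+}$. Integrate out $B^+\setminus\Lambda$ by Proposition \ref{region}(i). Together with $({\rm U}_n)$, this shows that Lemma \ref{peierls} applies with $q=q_n$ and $\Theta=C\eps PL\bar n$.

The boundary boxes of $\Lambda$ do not meet $B_n$, so they have sign $+1$. Each box of sign $-1$ is therefore enclosed by a contour. A contour with $s$ walls encloses at most $s^2$ boxes. Hence there are at most $\sum_{s\ge1}Y_s$ boxes of sign $-1$.

Let $s_1=C_2\eps\bar n$, where $C_2$ is a large absolute constant. By the first claim of Lemma \ref{peierls}, the probability that some contour has more than $s_1$ walls is at most $C\bar n^2e^{-\eps PL\bar n}$. This is $o(1)$, uniformly in $n$. So the expected number of boxes of sign $-1$ is at most
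$$
o(1)\bar n^2+\sum_{s\le s_1}\E Y_s\le o(1)\bar n^2+s_1\cdot C\eps\bar n\le C\eps^2\bar n^2 .
$$
Also $\E Y_{\rm bad}\le C\sqrt\eps\,\bar n+o(1)\bar n^2\le C\eps^2\bar n^2$, since $\bar n\ge\eps^{-2}$.

All other boxes are right-good, and $\#\Lambda\le(1+C\eps^2)\bar n^2$. A fraction at most $C/J$ of the cells lie in no single box. The expected fraction of cells which are not ordered is thus at most $\eps+C\eps^2\le2\eps$. \qed

The statement $({\rm U}_{n_0})$ involves only $O(1)$ boxes, so it follows from the first bound of Proposition \ref{boxes}. Propositions \ref{UtoO} and \ref{OtoU} now give $({\rm U}_n)$ and $({\rm O}_n)$ for all $n\ge n_0$. The required size of $P$ does not depend on $n$. Letting $n\to\infty$ in (\ref{free}), and taking $C_1$ at least as large as the constant there, we obtain
\begin{equation}\label{all}
\log Z(\Lambda)\le p|\Lambda|+C_1\eps PL\,\beta(\Lambda)
\end{equation}
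for every finite union of boxes. This also proves Remark (ii), because the pressure is $P+p$.

\medskip
We can now finish the proof. Let $\mu$ be a translation invariant Gibbs measure, and let $\Lambda$ be a square of $N\times N$ boxes. Keep $P$ fixed and let $N\to\infty$.

For every packing in $\Lambda$ we have $5\#X\le|\Lambda|-V_\Lambda+CNL$. On the other hand, we may fill $\Lambda^{-2}$, apart from a boundary layer, with translates of the container $B_n$. So for any configuration outside $\Lambda$, the partition function in $\Lambda$ is at least $\exp((P+q_n)|\Lambda|-C'N)$, where $C'$ depends on $n$ and $P$.

Since $q_n\to p$, the law of $X\cap\Lambda$ under $\mu$ is at most $e^{\Theta-p|\Lambda|}w_\Lambda$, with $\Theta/N^2\to0$. By (\ref{all}), Lemma \ref{peierls} applies.

The signs form a stationary field on the box grid. It follows that, in the whole plane, a given side belongs to a contour with at least $s$ walls with probability at most $e^{-Ks/2}$. So all contours are finite. A given box is enclosed by some contour with probability at most $\sum_sCs^2e^{-Ks/2}$. Two boxes enclosed by no contour have the same sign. For large $P$ we therefore have
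\begin{equation}\label{lro}
\E\,\sigma(U)\sigma(U')\ge1-\eps\qquad\mbox{for all boxes }U,U' .
\end{equation}
Lemma \ref{peierls} also shows that the expected fraction of bad boxes in $\Lambda$ is at most $\eps$ for large $N$.

By (\ref{match}), a right-good box contains at least $(1-C\eps)L^2/5$ right-handed centers. Any box contains at most $(1+\eps)L^2/5$ centers. Hence
$$
|5L^{-2}\nu(U)-\sigma(U)|\le C\eps
$$
for every good box. Let $\bar\sigma$ be the average sign in $\Lambda$. By (\ref{lro}), $\E|\bar\sigma|\ge\E\bar\sigma^2\ge1-\eps$. Thus
$$
\liminf_{N\to\infty}\ \E\,\frac{|\nu(\Lambda)|}{|\Lambda|}\ge\frac{1-C\eps}5 .
$$

If $\mu$ is ergodic, the left side equals $|\E\,\nu([0,1]^2)|$. Choosing $\eps$ with $C\eps\le\delta$ proves the inequality in Theorem \ref{main1}. The mirror image of $\mu$ is an ergodic Gibbs measure for which this expectation has the opposite sign. So the two measures are distinct. \qed

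\section{Gaussian Fields and Handedness}

{\em Proof of Theorem \ref{main2}.} The signed measure $\nu$ is stationary, and its total variation on unit squares is bounded. By the mean ergodic theorem, $\lambda^{-2}\nu(\lambda B)\to M\,{\rm vol}(B)$ in $L^2$, where $M$ is the mean of $\nu([0,1]^2)$ under the ergodic component containing $X$.

Almost every component is a Gibbs measure. So Theorem \ref{main1} gives $(1-\delta)/5\le|M|\le1/5$ a.s. The mirror reverses the sign of $M$, and hence $M$ is symmetric. The variance asymptotics follow from the convergence in $L^2$. Since $M$ is bounded and nondegenerate, the convergence of types theorem excludes a nondegenerate Gaussian limit. \qed

Measures satisfying the hypothesis of Theorem \ref{main2} exist: average any translation invariant Gibbs measure with its mirror image. The adsorption process started from the empty plane has both symmetries at every finite time. Theorem \ref{main2} shows that no equilibrium state with these symmetries has clustering correlations once $z$ is large. The mechanism behind Theorem \ref{old} therefore does not extend to infinite input with desorption. We do not know whether $\nu$ has Gaussian fluctuations within each ergodic phase.

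\end{document}
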